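\documentclass[a4paper,11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Annihilators and Periodicity on the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study bounded integer solutions of convolution equations $fc=0$ on a group. On $\Z^d$, such an equation has a non-zero periodic solution as soon as it has a non-zero solution. This is the homogeneous integer variant of the periodic tiling conjecture. We prove the same statement for the discrete Heisenberg group, and deduce it for every group of polynomial growth of degree at most four.

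The main step is a dichotomy on the Heisenberg group. Either a solution is periodic along the center, or the abelianizations of all the equations it satisfies have a common cyclotomic factor. As applications, we obtain conditions that force tilings and perfect colorings of the Heisenberg group to be periodic along the center, or fully periodic.
\end{abstract}

\section{Introduction}

The periodic tiling conjecture predicted that a finite set tiling $\Z^d$ by translations also tiles it periodically. It is true for $d=2$~\cite{bhattacharya}. It is false for large $d$~\cite{GTcounter}, and a counterexample has been given for $d=3$~\cite{openai}. A tiling is a $\{0,1\}$-valued solution of a linear equation, and some periodicity survives if all bounded integer solutions are allowed. Greenfeld and Tao~\cite{GTvariants} establish several variants of this kind. The first one, which they credit to Austin, holds in every finitely generated abelian group: if a convolution equation $fc=0$ with integer coefficients has a non-zero bounded integer solution, then it has a non-zero periodic one. Much more is known about the solutions themselves, since Kari and Szabados~\cite{KS} showed that each of them is annihilated by a product of difference operators.

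It is natural to ask what remains of this when the group is not commutative. The first case to consider is the discrete Heisenberg group $\Hei$, generated by two elements $x,y$ whose commutator $z$ is central. The usual tool is already missing there. The proof in~\cite{KS}, like the dilation lemma for tilings, starts from the congruence $(x+y)^p\equiv x^p+y^p$ modulo a prime $p$. In $\Hei$ the middle coefficients of $(x+y)^p$ are Gaussian binomial coefficients in $z$, and they do not vanish modulo $p$. As far as we know, the existence of periodic solutions was open for every nilpotent group that is not virtually abelian.

We settle this question for $\Hei$, and so for all groups of polynomial growth of degree at most four (Theorem~\ref{thm:periodic}). The proof goes through a rigidity statement: a solution that is not periodic along the center forces a cyclotomic factor in the polynomial obtained from $f$ by setting $z=1$ (Theorem~\ref{thm:main}). This gives criteria for periodicity that can be read off the equation. For instance, every tiling of $\Hei$ by $\{1,x,y\}$ is periodic (Corollary~\ref{cor:tilings}).

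We replace the congruence by a dynamical argument followed by an analytic one. The first produces a solution that vanishes on a half space. It uses the theory of expansive directions of Boyle and Lind~\cite{BL}, which Prusik~\cite{prusik} carried over to $\Hei$. It also uses a device from the planar theory of Kari and Moutot~\cite{KM}: subtract two configurations that agree on a half plane, and apply difference operators until a period appears. The second argument shows that a generating function attached to the boundary of the half space has an exponentially deep zero, which is impossible. That deep spectral zeros force finitely valued sequences to be periodic is an idea going back to Szeg\H{o}'s theorem on power series; see Borichev, Sodin and Weiss~\cite{BSW}. The new point here is that the commutation relation of $\Hei$ creates such a zero.

\section{Preliminaries}

Let $G$ be a finitely generated group. A \emph{configuration} is a bounded function $c:G\to\Z$. The \emph{translation} by $g\in G$ is given by $(\tau^gc)(h)=c(gh)$. We call $c$ \emph{periodic} if it is fixed by the translations in a subgroup of finite index.

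\subsection{Algebraic concepts}

An element $f=\sum_g f_g\,g$ of the group ring $\Z[G]$ acts on functions on $G$ by
\[ (fc)(h)=\sum_g f_g\,c(hg). \]
This action commutes with translations. We say that $f$ \emph{annihilates} $c$ if $fc=0$. The annihilators of $c$ form a left ideal $\Ann(c)$. We write $\Sol(c)$ for the set of configurations annihilated by all of $\Ann(c)$. It is closed under translations, integer linear combinations, and pointwise limits of uniformly bounded sequences.

We use two results on abelian groups. In the first, $X$ and $Z$ are the coordinate shifts of $\Z^2$.

\begin{theorem}[\cite{KS}]\label{thm:KS}
A configuration on $\Z^2$ with a non-zero annihilator is annihilated by a product of binomials $X^{a}Z^{b}-1$ whose exponents $(a,b)$ are non-zero and pairwise linearly independent.
\end{theorem}

\begin{theorem}[Austin, see~\cite{GTvariants}]\label{thm:austin}
If $f\in\Z[\Z^d]$ annihilates a non-zero configuration, then it annihilates a non-zero periodic configuration.
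\end{theorem}

\subsection{The Heisenberg group}

The group $\Hei$ is the set $\Z^3$ with the product
\[ (i,j,k)(i',j',k')=(i+i',\ j+j',\ k+k'+ji'). \]
With $x=(1,0,0)$, $y=(0,1,0)$ and $z=(0,0,1)$, we have $(i,j,k)=x^iy^jz^k$, the element $z$ is central, and
\begin{equation}\label{eq:comm}
y^nx^n=x^ny^nz^{n^2}.
\end{equation}
The homomorphism $\pi(i,j,k)=(i,j)$ sends $f\in\Z[\Hei]$ to its \emph{abelianization} $\bar f\in\Z[X^{\pm1},Y^{\pm1}]$. A \emph{cyclotomic line polynomial} is $\Phi_n(X^aY^b)$, where $\Phi_n$ is a cyclotomic polynomial and $\gcd(a,b)=1$. Every element of $\mathrm{SL}_2(\Z)$ is induced by an automorphism of $\Hei$ that fixes $z$. Such an automorphism permutes the cyclotomic line polynomials.

The \emph{column} of $c$ over $(i,j)$ is the sequence $k\mapsto c(i,j,k)$. We call $c$ \emph{centrally periodic} if $z^Nc=c$ for some $N\geq1$, that is, if its columns have a common period. The $j$-th \emph{layer} of $c$ is the function $c_j(i,k)=c(i,j,k)$ on $\Z^2$. The translations $X=\tau^x$ and $Z=\tau^z$ act on every layer as the two coordinate shifts. For $f=\sum f_{\alpha\beta\gamma}x^\alpha y^\beta z^\gamma$, put $f_\beta(X,Z)=\sum_{\alpha,\gamma}f_{\alpha\beta\gamma}X^\alpha Z^\gamma$. Then
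\begin{equation}\label{eq:layers}
(fc)_j=\sum_\beta f_\beta(XZ^j,Z)\,c_{j+\beta}
\qquad\text{and}\qquad
\bar f(X,Y)=\sum_\beta f_\beta(X,1)Y^\beta .
\end{equation}

\subsection{Dynamical concepts}

A \emph{subshift} is a uniformly bounded set of configurations that is closed under translations and pointwise limits. It is compact. The \emph{orbit closure} of $c$ is the smallest subshift containing $c$. We recall three standard facts on sequences indexed by $\Z$, with $Z$ denoting the shift.

\begin{lemma}\label{lem:seq}
\begin{enumerate}
\item[(a)] The bounded integer sequences annihilated by a given non-zero Laurent polynomial in $Z$ have a common period.
\item[(b)] If $s$ is bounded and $(Z^N-1)s$ has a period $L$ divisible by $N$, then $s$ has period $L$.
\item[(c)] An infinite subshift on $\Z$ contains two distinct sequences that agree at all negative positions. In particular, it contains a non-periodic sequence.
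\end{enumerate}
\end{lemma}

\begin{proof}
(a) In such a sequence, a long enough window determines everything to its left and right. Some window repeats, so the sequence is periodic. These sequences span a space of finite dimension, so they have a common period.

(b) The sequence $(Z^L-1)s$ has period $L$. Hence $s$ is a bounded arithmetic progression on each residue class modulo $L$.

(c) Otherwise, by compactness, each symbol is determined by a fixed number of preceding symbols. The number of words of each length is then bounded, and the subshift is finite. Two distinct periodic sequences cannot agree at all negative positions.
\end{proof}

For a unit vector $u\in\R^2$, a \emph{half space in direction $u$} is a set $\{h\in\Hei\mid\inner{\pi(h)}{u}<t\}$. We write $E_u$ for the one with $t=0$. We call $u$ \emph{rational} if it is proportional to an integer vector. The next lemma is the Heisenberg form of a theorem of Boyle and Lind~\cite{BL}; see Prusik~\cite{prusik}. We include a proof.

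\begin{lemma}\label{lem:BL}
Every infinite subshift $\mathcal X$ on $\Hei$ contains two distinct configurations that agree on $E_u$ for some $u$.
\end{lemma}

\begin{proof}
Suppose not. By compactness, for each $u$ there is a finite set $W\subseteq E_u$ such that the values of a member of $\mathcal X$ on $W$ determine its value at the identity. Its values on $hW$ then determine its value at $h$. The circle is compact, so there are $\varepsilon>0$ and finitely many such sets $W$ such that, for every $u$, one of them satisfies $\inner{\pi(w)}{u}\leq-\varepsilon$ for all $w\in W$. Taking $u=\pi(h)/|\pi(h)|$ gives
\[ |\pi(hw)|^2\leq|\pi(h)|^2-2\varepsilon|\pi(h)|+O(1)<|\pi(h)|^2 \]
whenever $|\pi(h)|$ is large. By induction on $|\pi(h)|^2$, a member of $\mathcal X$ is determined by its columns over a fixed finite set.

Reading these columns together identifies $\mathcal X$ with a subshift on $\Z$ whose shift is $\tau^z$. The translations by $x^{\pm1}$ and $y^{\pm1}$ are continuous and commute with this shift, so they are sliding block codes of some radius $\rho$. By~\eqref{eq:comm}, the shift by $n^2$ is a sliding block code of radius $4n\rho$. For $n>4\rho$, this means that every symbol is determined by the symbols before it. Lemma~\ref{lem:seq}(c) shows that $\mathcal X$ is finite, a contradiction.
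\end{proof}

\section{Our results}

Our first theorem restricts the equations that a configuration can satisfy when it has no central period.

\begin{theorem}\label{thm:main}
Let $c$ be a configuration on $\Hei$. Either $c$ is centrally periodic, or there is a cyclotomic line polynomial that divides $\bar f$ for every $f\in\Ann(c)$.
\end{theorem}

The second alternative is needed. For every bounded $\varphi:\Z^2\to\Z$, the configuration $(-1)^i\varphi(j,k-ij)$ is annihilated by $1+x$.

From Theorem~\ref{thm:main} we obtain periodic solutions, for systems of equations as well as for single ones.

\begin{theorem}\label{thm:periodic}
Let $G$ be the Heisenberg group, or more generally a finitely generated group of polynomial growth of degree at most four. For every non-zero configuration $c$ on $G$, there is a non-zero periodic configuration annihilated by all of $\Ann(c)$.
\end{theorem}

For many equations, all solutions are periodic.

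\begin{theorem}\label{thm:forced}
Let $f\in\Z[\Hei]$. Suppose that the convex hull of $\pi(\operatorname{supp}f)$ is a two-dimensional polygon with no two parallel edges, and that exactly one element of $\operatorname{supp}f$ lies over each vertex. Then every configuration annihilated by $f$ is periodic.
\end{theorem}

We prove Theorem~\ref{thm:main} in Sections~\ref{sec:half} and~\ref{sec:divide}, and the other two in Section~\ref{sec:periodic}. Before that, we give two applications.

A set $A\subseteq\Hei$ is a \emph{tiling of level $\ell$} by a finite set $F$ if every element of $\Hei$ lies in $aF$ for exactly $\ell$ elements $a\in A$. Ordinary tilings have level one.

\begin{corollary}\label{cor:tilings}
Let $A$ be a tiling of $\Hei$ of level $\ell$ by $F$, where $0<\ell<|F|$.
\begin{enumerate}
\item[(a)] There is a non-constant periodic function $w:\Hei\to\N$ such that the sets $hF$, taken with multiplicities $w(h)$, cover all elements equally often.
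\item[(b)] If $\sum_{(i,j,k)\in F}X^iY^j$ is not divisible by a cyclotomic line polynomial, then $1_A$ is centrally periodic.
\item[(c)] If $F=\{1,x,y\}$, then $1_A$ is periodic.
\end{enumerate}
\end{corollary}

\begin{proof}
The element $f=\sum_{g\in F}g^{-1}$ annihilates the non-zero configuration $|F|1_A-\ell$. By Theorem~\ref{thm:periodic} it annihilates a non-zero periodic configuration, which cannot be constant. Adding a large constant to it gives (a). Parts (b) and (c) follow from Theorems~\ref{thm:main} and~\ref{thm:forced}.
\end{proof}

A coloring of a graph with finitely many colors is \emph{perfect} if the number $b_{pq}$ of neighbors of color $q$ of a vertex of color $p$ depends only on $p$ and $q$.

\begin{corollary}\label{cor:perfect}
A perfect coloring of the Cayley graph of $\Hei$ with generators $x^{\pm1},y^{\pm1}$ is centrally periodic whenever the matrix $(b_{pq})$ is non-singular.
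\end{corollary}

\begin{proof}
Let $\chi$ be the characteristic polynomial of the matrix. Then $f=\chi(x+x^{-1}+y+y^{-1})$ annihilates the indicator function of each color. Suppose that a cyclotomic line polynomial divides $\bar f$. Then $X+X^{-1}+Y+Y^{-1}$ is constantly equal to a root of $\chi$ along a curve $t\mapsto(\zeta_1t^a,\zeta_2t^b)$ with $(a,b)\neq(0,0)$. It can be constant only if $|a|=|b|$, and the constant is then $0$. But $\chi(0)\neq0$. So Theorem~\ref{thm:main} applies.
\end{proof}

\section{Solutions that vanish on a half space}\label{sec:half}

Write a non-zero $f\in\Z[\Hei]$ as
\[ f=\sum_{v\in D}x^{v_1}y^{v_2}p_v(z), \]
where $D\subseteq\Z^2$ is finite and each $p_v$ is non-zero. A unit vector $u$ is an \emph{edge direction} of $f$ if the maximum of $\inner{\cdot}{u}$ on $D$ is attained more than once. There are finitely many edge directions, and they are all rational.

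\begin{lemma}\label{lem:vertex}
Suppose that $\inner{\cdot}{u}$ attains its maximum on $D$ only at $v$. Let $e$ be a non-zero configuration that is annihilated by $f$ and vanishes on a half space in direction $u$. Then $p_v(Z)$ annihilates some non-zero column of $e$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ with $\inner{v'}{u}\leq\inner{v}{u}-\varepsilon$ for all $v'\in D\setminus\{v\}$. Let $m$ be the infimum of $\inner{w}{u}$ over the points $w\in\Z^2$ that carry a non-zero column of $e$. It is finite. Pick such a point $w$ with $\inner{w}{u}<m+\varepsilon$. The equations $(fe)(h)=0$ with $\pi(h)=w-v$ involve the columns over $w-v+v'$ for $v'\in D$. These columns vanish for $v'\neq v$, so $p_v(Z)$ annihilates the column over $w$.
\end{proof}

For the rest of this section and in the next one, $c$ is a configuration on $\Hei$ that is not centrally periodic and has a non-zero annihilator.

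\begin{proposition}\label{prop:half}
There are a rational direction $u$ and a configuration $d\in\Sol(c)$ such that $d$ vanishes on $E_u$ and its column over $(0,0)$ is not periodic.
\end{proposition}

\begin{proof}
Suppose not. Fix a non-zero $f\in\Ann(c)$ and let $M=\max|c|$. For an edge direction $u$ of $f$, consider the members of $\Sol(c)$ that are bounded by $4M$ and vanish on $E_u$. Their columns over $(0,0)$ form a subshift $\mathcal C_u$ on $\Z$. All its members are periodic, so it is finite by Lemma~\ref{lem:seq}(c). Together with Lemma~\ref{lem:seq}(a), this gives an integer $N$ that is a period of
\begin{itemize}
\item every member of every $\mathcal C_u$, and
\item every bounded integer sequence annihilated by some $p_v(Z)$ with $v\in D$.
\end{itemize}

Let $\mathcal X$ be the image of the orbit closure of $c$ under $z^N-1$. It is a subshift. It is infinite, because otherwise $(z^N-1)c$ would be centrally periodic, and so would $c$ by Lemma~\ref{lem:seq}(b). By Lemma~\ref{lem:BL}, there are $c',c''$ in the orbit closure of $c$ such that
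\[ e=(z^N-1)(c'-c'') \]
is non-zero and vanishes on some $E_u$. Note that $e$ belongs to $\Sol(c)$ and is bounded by $4M$.

We claim that some non-zero column of $e$ has period $N$. If $u$ is not an edge direction, this follows from Lemma~\ref{lem:vertex}. If it is one, then $u$ is rational, so $\inner{w}{u}$ attains a minimum among the points $w$ that carry a non-zero column. Translating such a point to $(0,0)$ shows that its column belongs to $\mathcal C_u$. This proves the claim.

By Lemma~\ref{lem:seq}(b), the corresponding column of $c'-c''$ also has period $N$. So the column of $e$ is zero, a contradiction.
\end{proof}

After an automorphism of $\Hei$, we may assume that $u=(0,1)$. Then $d_j=0$ for $j<0$, and the layer $d_0$ has no \emph{vertical period}, meaning no period of the form $(0,N)$. We now simplify $d$ until each layer is described by a single sequence.

\begin{proposition}\label{prop:wave}
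There are a root of unity $\zeta$, coprime integers $a>0$ and $b$, and uniformly bounded complex sequences $s_j$, $j\in\Z$, such that
\begin{enumerate}
\item[(i)] the function $w(i,j,k)=\zeta^i s_j(ak-bi)$ is annihilated by all of $\Ann(c)$;
\item[(ii)] $s_j=0$ for $j<0$;
\item[(iii)] $s_0\neq0$, and $s_0(t)=0$ for all sufficiently negative $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
We modify $d$ three times. Each step takes linear combinations and bounded limits of translates of $d$ by powers of $X$ and $Z$. So the negative layers remain zero, and all the equations in $\Ann(c)$ remain satisfied.

\medskip\noindent\emph{Making $d_0$ periodic in one direction.}
Take a non-zero $f\in\Ann(c)$, and let $r$ be the largest index with $f_r\neq0$. Equation~\eqref{eq:layers} with $j=-r$ gives $f_r(XZ^{-r},Z)d_0=0$. By Theorem~\ref{thm:KS}, there are binomials $\phi_1,\dots,\phi_n$ with non-vertical exponents such that $\phi_1\cdots\phi_nd_0$ has a vertical period. This product may be zero. Let $l\geq1$ be least such that $\phi_1\cdots\phi_ld_0$ has a vertical period, say $(0,N)$. Replace $d$ by
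\[ (Z^N-1)\phi_1\cdots\phi_{l-1}d. \]
The new layer $d_0$ is annihilated by $\phi_l$, so it has a period $(A,B)$ with $A>0$. It has no vertical period, by Lemma~\ref{lem:seq}(b) and the minimality of $l$.

\medskip\noindent\emph{Making $d_0$ one-sided.}
The sequence $k\mapsto(d_0(0,k),\dots,d_0(A-1,k))$ determines $d_0$ and is not periodic. By Lemma~\ref{lem:seq}(c), its orbit closure contains two distinct sequences that agree for $k<0$. By compactness, each of them comes from a limit of translates $Z^nd$. Replace $d$ by the difference of these two limits. Now $d_0$ is non-zero, has period $(A,B)$, and vanishes when $0\leq i<A$ and $k<0$. Write $(A,B)=m(a,b)$ with $m>0$ and $a,b$ coprime. Then $d_0(i,k)=0$ whenever $ak-bi$ is sufficiently negative.

\medskip\noindent\emph{Averaging.}
Let $W=X^aZ^b$. Since $W^md_0=d_0$, there is an $m$-th root of unity $\omega$ such that
\[ \frac1m\sum_{l=0}^{m-1}\omega^{-l}W^ld_0\neq0. \]
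Let $w$ be a pointwise limit of a subsequence of the averages $\frac1L\sum_{l=0}^{L-1}\omega^{-l}W^ld$ as $L\to\infty$. Then $w$ is bounded, $Ww=\omega w$, and $w_0$ is the non-zero function displayed above. Choose $\zeta$ with $\zeta^a=\omega$. The function $\zeta^{-i}w(i,j,k)$ is invariant under $(i,k)\mapsto(i+a,k+b)$, so it depends only on $j$ and $ak-bi$. This defines the sequences $s_j$, and they satisfy (i)--(iii).
\end{proof}

\section{Repeated summation along the center}\label{sec:divide}

We keep the notation of Proposition~\ref{prop:wave}. Let $V$ be the shift $(Vs)(t)=s(t+1)$, and let $\|\cdot\|$ be the supremum norm. Substituting $w$ into~\eqref{eq:layers} gives, for every $f\in\Ann(c)$,
\begin{equation}\label{eq:rec}
\sum_\beta f_\beta(\zeta V^{aj-b},V^a)\,s_{j+\beta}=0\qquad(j\in\Z).
\end{equation}
Modulo $V-1$, this is a recurrence in $j$ with constant coefficients. Unless all those coefficients vanish, such a recurrence has no non-zero solution that is zero for $j<0$. The next lemma makes this observation quantitative.

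\begin{lemma}\label{lem:divide}
Suppose that $\bar f(\zeta,Y)\neq0$ for some $f\in\Ann(c)$. Then there is a constant $C$ such that for every $n\geq1$ we can write $s_0=(V-1)^nv$ with $\|v\|\leq(Cn)^n$.
\end{lemma}

\begin{proof}
Let $\kappa_\beta=f_\beta(\zeta,1)$ be the coefficients of $\bar f(\zeta,Y)$. After multiplying $f$ on the left by a power of $y$, we may assume that $\kappa_0\neq0$ and that $\kappa_\beta=0$ for $\beta>0$. Choose $r\geq1$ such that $f_\beta=0$ for $|\beta|>r$. We can write
\[ f_\beta(\zeta V^{aj-b},V^a)=\kappa_\beta+(V-1)\,g_{\beta,j}(V). \]
The Laurent polynomial $(V^l-1)/(V-1)$ has $|l|$ terms, with coefficients $\pm1$. So the absolute values of the coefficients of $g_{\beta,j}$ have sum $O(|j|+1)$.

Let $\mathcal E$ be the space of families $\sigma=(\sigma_j)_{j\in\Z}$ of bounded sequences such that $\sigma_j=0$ for all sufficiently negative $j$. Define two operators on $\mathcal E$ by
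\[ (P\sigma)_j=\sum_{\beta\leq0}\kappa_\beta\sigma_{j+\beta},\qquad
(Q\sigma)_j=\sum_\beta g_{\beta,j}(V)\sigma_{j+\beta}. \]
Both commute with $V$. The operator $P$ is bijective, since $\kappa_0\neq0$ allows us to solve for the $\sigma_j$ in increasing order of $j$. Put $T=-P^{-1}Q$. For the family $s=(s_j)$, equation~\eqref{eq:rec} reads $s=(V-1)Ts$. Therefore
\[ s=(V-1)^nT^ns, \]
and it remains to bound $v=(T^ns)_0$.

Choose $\lambda\geq1$ so large that $\sum_{\beta<0}|\kappa_\beta|\lambda^\beta\leq|\kappa_0|/2$, and put
\[ |\sigma|_J=\max_{j\leq J}\lambda^{-j}\|\sigma_j\|. \]
The triangle inequality gives $|P\sigma|_J\geq\frac12|\kappa_0|\,|\sigma|_J$. Now let $J,L\geq0$, and suppose that $\sigma_j=0$ for $j<-L$. Then $Q\sigma$ and $T\sigma$ vanish for $j<-L-r$. Only the indices $-L-r\leq j\leq J$ contribute to $|Q\sigma|_J$, so
\[ |T\sigma|_J\leq C_1(L+J+1)\,|\sigma|_{J+r}, \]
where $C_1$ does not depend on $\sigma$, $J$ or $L$. Apply this to $\sigma=T^ls$ with $L=lr$ and $J=(n-1-l)r$, for $l=n-1,\dots,0$. We obtain
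\[ \|v\|\leq|T^ns|_0\leq(C_1nr)^n\,|s|_{nr}\leq(C_1nr)^n\sup_j\|s_j\|. \qedhere \]
\end{proof}

A non-zero one-sided sequence cannot be summed repeatedly at so small a cost.

\begin{lemma}\label{lem:unique}
Let $s$ be a bounded complex sequence with $s(t)=0$ for $t<0$. Suppose that for every $n\geq1$ we can write $s=(V-1)^nv$ with $\|v\|\leq(Cn)^n$. Then $s=0$.
\end{lemma}

\begin{proof}
Fix $n$ and the corresponding $v$. Since $(V-1)^nv$ vanishes for $t<0$, the sequence $v$ agrees with a polynomial for $t<n$. As $v$ is bounded, this polynomial is a constant. After subtracting it, we have $v(t)=0$ for $t<n$ and $\|v\|\leq2(Cn)^n$. For $|q|<1$, the generating function of $s$ satisfies
\[ U(q)=\sum_{t\geq0}s(t)q^t=(1-q)^n\sum_{t\geq0}v(t+n)q^t. \]
Hence, for every $n\geq1$,
\[ |U(q)|\leq\frac{2\,(Cn|1-q|)^n}{1-|q|}. \]

Put $q=(\xi-1)/(\xi+1)$ and $F(\xi)=U(q)$, so that $F$ is holomorphic for $\operatorname{Re}\xi>0$. For $\operatorname{Re}\xi\geq1$ we have $|1-q|=2/|\xi+1|$ and $1-|q|\geq2/|\xi+1|^2$. When $|\xi|$ is large, the choice $n=\lfloor|\xi+1|/(2\mathrm{e}C)\rfloor$ gives
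\[ |F(\xi)|\leq|\xi+1|^2\,\mathrm{e}^{-n}. \]
So $F(\xi)=O(\mathrm{e}^{-\delta|\xi|})$ on the half plane $\operatorname{Re}\xi\geq1$, for some $\delta>0$. In particular, $F$ is bounded there and
\[ \int_{\R}\frac{\log|F(1+\mathrm{i}\eta)|}{1+\eta^2}\,d\eta=-\infty. \]
For a non-zero bounded holomorphic function on a half plane, this integral is finite~\cite{koosis}. Thus $F=0$, and so $s=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $c$ is not centrally periodic. If $\Ann(c)=0$, there is nothing to prove. Otherwise, Proposition~\ref{prop:wave} applies after an automorphism of $\Hei$. If $\bar f(\zeta,Y)\neq0$ for some $f\in\Ann(c)$, then Lemma~\ref{lem:divide} shows that a shift of $s_0$ satisfies the hypotheses of Lemma~\ref{lem:unique}. This contradicts $s_0\neq0$. So $\bar f(\zeta,Y)=0$ for every $f\in\Ann(c)$. These polynomials have integer coefficients, so they are all divisible by $\Phi_n(X)$, where $n$ is the order of $\zeta$.
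\end{proof}

\section{Periodic solutions}\label{sec:periodic}

Say that a group has \emph{property (P)} if $\Sol(c)$ contains a non-zero periodic configuration for every non-zero configuration $c$. To pass to finite extensions, we use the Artin--Rees property of nilpotent groups~\cite[Chapter~11]{passman}. It states that if $K$ is a finitely generated nilpotent group, $I$ is a two-sided ideal of $\Q[K]$, and $M'\subseteq M$ are finitely generated $\Q[K]$-modules, then $I^nM\cap M'\subseteq IM'$ for some $n$.

\begin{lemma}\label{lem:index}
Let $K$ be a finitely generated nilpotent subgroup of finite index in $G$. If $K$ has property (P), then so does $G$.
\end{lemma}

\begin{proof}
Let $c$ be a non-zero configuration on $G$. Translations do not change $\Ann(c)$, so we may assume that $c|_K\neq0$. Put $M=\Q[G]c$ and $M'=\Q[K]c$. Both are finitely generated over $\Q[K]$. Let $c'$ be a non-zero periodic member of $\Sol(c|_K)$. An element of $\Z[K]$ that annihilates $c$ also annihilates $c|_K$, and hence $c'$. So $\Q[K]c'$ is a non-zero quotient of $M'$.

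Choose a subgroup $\Gamma\subseteq K$, normal and of finite index in $G$, whose translations fix $c'$. By normality, $\Gamma$ acts trivially on the module $\Q[K]c'$. Let $I$ be the kernel of $\Q[K]\to\Q[K/\Gamma]$. Then $IM'\neq M'$. The Artin--Rees property gives $I^nM\neq M$ for some $n$, and so $IM\neq M$.

The space $IM$ is spanned by the elements $(\gamma-1)m$ with $\gamma\in\Gamma$ and $m\in M$. It is therefore a proper $\Q[G]$-submodule of $M$, and it does not contain the generator $c$. Choose a linear map $\varphi:M\to\Q$ that vanishes on $IM$ but not at $c$, and put $c''(h)=\varphi(hc)$. This function is non-zero and fixed by the translations in $\Gamma$. For $f\in\Ann(c)$ we have $(fc'')(h)=\varphi(hfc)=0$. Clearing denominators in $c''$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
We first check that $\Z^d$ has property (P). Let $g_1,\dots,g_n$ generate $\Ann(c)$, and let $g_l^*$ be obtained from $g_l$ by inverting the group elements. Then $\sum_l g_l^*g_l$ annihilates $c$. By Theorem~\ref{thm:austin} it annihilates a non-zero periodic configuration $c'$. Taking the inner product with $c'$ over one period shows that $g_lc'=0$ for every $l$. By Lemma~\ref{lem:index}, all finitely generated virtually abelian groups have property (P).

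Now let $c$ be a non-zero configuration on $\Hei$. If $z^Nc=c$, then $c$ is a configuration on $\Hei/\langle z^N\rangle$. In this quotient, $x^N$ and $y^N$ generate a central subgroup of finite index, so the previous paragraph applies. Otherwise, by Theorem~\ref{thm:main}, the polynomials $\bar f$ with $f\in\Ann(c)$ have a common zero $(\zeta_1,\zeta_2)$ whose coordinates are roots of unity. All of $\Ann(c)$ then annihilates the function $(i,j,k)\mapsto\zeta_1^i\zeta_2^j$ and its Galois conjugates. Their sum is periodic, integer-valued, and positive at the identity. So $\Hei$ has property (P).

Finally, by Gromov's theorem~\cite{gromov} and the formula for the growth degree of a nilpotent group~\cite{bass}, a group of polynomial growth of degree at most four either is virtually abelian or contains $\Hei$ with finite index. Lemma~\ref{lem:index} covers the second case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
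Let $fc=0$. The Newton polygon of $\bar f$ is the polygon in the statement. A cyclotomic line factor would give it two parallel edges. So $z^Nc=c$ for some $N$, by Theorem~\ref{thm:main}. We regard $c$ as a function on $\Hei/\langle z^N\rangle$, in which $\Lambda=\langle x^N,y^N\rangle\cong\Z^2$ is central and has finite index.

At each vertex $v$ of the polygon, $p_v$ is a monomial. Lemma~\ref{lem:vertex} therefore gives the following fact.
\begin{quote}
$(*)$ If a non-zero configuration annihilated by $f$ vanishes on a half space in direction $u$, then $u$ is an edge direction of $f$.
\end{quote}
In particular, $f$ annihilates no non-zero finitely supported configuration on $\Hei/\langle z^N\rangle$. If we split functions along the cosets of $\Lambda$, then $f$ acts as a square matrix over $\Z[\Lambda]$, and we have just seen that its determinant is non-zero. This determinant annihilates $c$. Applying Theorem~\ref{thm:KS} on each coset, we find a product of binomials $\mu-1$, with $\mu\in\Lambda\setminus\{1\}$, that annihilates $c$.

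Suppose that $c$ is not periodic. By Lemma~\ref{lem:BL}, two members of its orbit closure have a non-zero difference $d$ that vanishes on some $E_u$. The same product of binomials annihilates $d$. As in~\cite{KM}, apply its factors one at a time and replace $d$ by the last non-zero result. Then $d$ is fixed by some $\mu\in\Lambda\setminus\{1\}$. It is still annihilated by $f$, and it still vanishes on a half space in direction $u$. Since $d\neq0$, we must have $\inner{\pi(\mu)}{u}=0$.

Choose $\nu\in\Lambda$ with $\inner{\pi(\nu)}{u}>0$, and a finite set $R$ of coset representatives for $\langle\mu,\nu\rangle$. The sequence $n\mapsto(d(\nu^nh))_{h\in R}$ determines $d$. It is non-zero and vanishes far to the left, so it is not periodic. By the mirror image of Lemma~\ref{lem:seq}(c), its orbit closure contains two distinct sequences that agree at all positive positions. The difference of the corresponding configurations is non-zero, is annihilated by $f$, and vanishes on a half space in direction $-u$. By $(*)$, both $u$ and $-u$ are edge directions. So the polygon has two parallel edges, a contradiction.
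\end{proof}

\section{Conclusions}

On the Heisenberg group, a homogeneous system of convolution equations with a non-zero bounded integer solution has a non-zero periodic one. Moreover, a solution can fail to be centrally periodic only if the abelianized equations share a cyclotomic line factor.

We have not settled the question for all nilpotent groups. The proof uses two special features of $\Hei$. First, its layers are copies of $\Z^2$, where Theorem~\ref{thm:KS} is available. Second, the exponents in~\eqref{eq:rec} grow linearly in $j$. In a group of nilpotency class three they can grow quadratically. The method of Lemma~\ref{lem:divide} then gives only $(Cn)^{2n}$, which is too weak for the proof of Lemma~\ref{lem:unique}.

Three questions also remain for $\Hei$ itself. We do not know whether a bounded integer solution of the inhomogeneous equation $fc=1$ can always be replaced by a periodic one, as it can on $\Z^2$~\cite{GTvariants}. We do not know whether the existence of a non-zero solution of $fc=0$ is decidable, because our proof does not bound the central period. Finally, we do not know whether every configuration with a non-zero annihilator is annihilated by a product $(g_1-1)\cdots(g_m-1)$ with all $g_l\neq1$. That would be the full analogue of Theorem~\ref{thm:KS}.

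\end{document}
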